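\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathrm N}
\newcommand{\T}{\mathrm T}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}}

\title{Semifields of order $q^6$ that are two-dimensional over a nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
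The finite semifields of dimension two over a nucleus and four over the centre were classified in 2006. For dimension six over the centre only partial results have been available. In this paper we settle this case for every prime power $q\ge 19$, in all characteristics: up to isotopy and transposition, a semifield of order $q^6$ whose left nucleus contains $\F_{q^3}$ and whose centre contains $\F_q$ belongs to one of four explicit families. The proof reads a Dickson determinant as the equation of a surface without rational points, and shows that this surface must split into conjugate components. We deduce that the number of isotopy classes has order of magnitude $q^6$, up to a factor $\log q$, that the class $\cF_4^{(b)}$ of Johnson, Marino, Polverino and Trombetti is empty, and that their class $\cF_4^{(a)}$ is non-empty exactly when $q$ is odd.
\end{abstract}

\section{Introduction, preliminaries and notations}\label{sec:intro}

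Let $q=p^e$, with $p$ prime. A finite \emph{semifield} is a finite ring with identity and without zero divisors whose multiplication need not be associative. Its nuclei and its centre are fields, and two semifields coordinatize isomorphic planes if and only if they are isotopic; see \cite{Knuth,LP}. A much studied case is that of the semifields of order $q^{2n}$ whose left nucleus contains $\F_{q^n}$ and whose centre contains $\F_q$. For $n=2$ they were classified by Cardinali, Polverino and Trombetti \cite{CPT}. Here we deal with $n=3$.

Let $V$ be the space of $2\times2$ matrices over $\F_{q^3}$. By a \emph{spread set} we mean a $6$-dimensional $\F_q$-subspace $U$ of $V$ whose nonzero elements are invertible. Two spread sets $U,U'$ are \emph{equivalent} if $U'=A_1U^\rho A_2$ for some $A_1,A_2\in\mathrm{GL}(2,q^3)$ and $\rho\in\mathrm{Aut}(\F_{q^3})$. We write $U\sim U'$ if $U'$ is equivalent to $U$ or to its transpose $U^t$.

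\begin{result}[\cite{CPT,LP}]\label{res:iso}
The isotopy classes of semifields of order $q^6$ with left nucleus containing $\F_{q^3}$ and centre containing $\F_q$ correspond bijectively to the equivalence classes of spread sets.
\end{result}

The classification of these semifields was begun by Marino, Polverino and Trombetti \cite{MPT}. They divided them into six classes $\cF_0,\dots,\cF_5$ according to the linear set of $\mathrm{PG}(3,q^3)$ defined by $U$. The first three classes are known completely. In \cite{JMPT} the class $\cF_4$ was divided into $\cF_4^{(a)},\cF_4^{(b)},\cF_4^{(c)}$. The members of $\cF_4^{(c)}$ and $\cF_4^{(a)}$ having further nuclei of order $q^2$ were studied in \cite{JMPT} and \cite{EMPTa}. Computer examples for small $q$ are given in \cite{EMPTm}, and infinite families in $\cF_5$ in \cite{LMPT}. The classes $\cF_3,\cF_4,\cF_5$ have remained unclassified. We refer to \cite{GLPS} for recent computational work on semifields of dimension two over a nucleus, and to \cite{KSZ,MP} for recent constructions.

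For $z\in\F_{q^6}$ put $\bar z=z^{q^3}$, $\N(z)=z\bar z$ and $\T(z)=z+\bar z$. On $\F_{q^2}$ these are the conjugation, norm and trace over $\F_q$. Other norms and traces carry subscripts. Fix a basis $e_1,e_2$ of $\F_{q^6}$ over $\F_{q^3}$. For $\alpha=\alpha_1e_1+\alpha_2e_2$ and $\beta$ in $\F_{q^6}$, let $(\alpha,\beta)\in V$ be the matrix of the map $y\mapsto\alpha y+\beta\bar y$, and let
\[
[\alpha,\beta]=\begin{pmatrix}\alpha_1&\alpha_2\\-\T(e_2\beta)&\T(e_1\beta)\end{pmatrix}.
\]
Each notation parametrizes $V$ bijectively, and
\[
\det(\alpha,\beta)=\N(\alpha)-\N(\beta),\qquad \det[\alpha,\beta]=\T(\alpha\beta).
\]
Three of our four families are the following.
\begin{enumerate}
\item[(a)] $\{(z,\mu z^q):z\in\F_{q^6}\}$, where $\mu\in\F_{q^6}$ and $\N_{q^6/q}(\mu)\ne1$.
\item[(b)] $\{[z^q,\gamma z+\delta\gamma^qz^{q^2}]:z\in\F_{q^6}\}$, where $\gamma\in\F_{q^6}$, $\delta\in\F_{q^3}$, $\N_{q^3/q}(\delta)\ne-1$, and $\gamma_0:=\N_{q^6/q^2}(\gamma)$ satisfies $\T(\gamma_0)\ne0$.
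\item[(c)] $\left\{\begin{pmatrix}x+\eta x^q&\xi y^q\\y-\eta^2y^{q^2}&x-\eta x^q\end{pmatrix}:x,y\in\F_{q^3}\right\}$, where $q$ is odd, $\xi$ is a nonsquare of $\F_q$, $\eta\in\F_{q^3}$ and $\N_{q^3/q}(\eta)^2\ne1$.
\end{enumerate}
No novelty is claimed for these. Family (a) consists of the field and of generalized twisted fields \cite{Albert}. For $\delta=0$ or $\eta=0$ one obtains semifields of Knuth and Dickson type \cite{Knuth}, and for other values see \cite{Dem,EMPTa,LMPT}. A fourth and much larger family (d) is described in Section~\ref{sec:family}. Our main result, Theorem~\ref{thm:main}, is that \emph{for $q\ge19$ there are no other spread sets}, up to $\sim$.

The method comes from the work of Bartoli, Longobardi, Marino and Timpanella on scattered trinomials \cite{BLMT}. They treat the conjugates occurring in a Dickson determinant as independent variables, and use a point count to find parameters for which the resulting equations factor. We argue in the opposite direction: in Section~\ref{sec:det} a point count shows that a factorization is forced. The use of determinantal hypersurfaces to classify semifields goes back to Menichetti \cite{Men}, and classifications for large $q$ also occur in the theory of semifield flocks \cite{BLB}. In Section~\ref{sec:class} we derive the list. In Section~\ref{sec:count} we estimate the number of isotopy classes, and in Section~\ref{sec:linear} we draw the consequences for $\cF_3$ and $\cF_4$.

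A form, a quadratic map or a space of forms is \emph{anisotropic} if it has no nontrivial (common) zero. The \emph{vertex} of a quadratic form is the space of singular vectors in its radical, and the \emph{rank} is the codimension of the vertex. We shall use three classical facts.
\begin{itemize}
\item Forms over $\F_q$ whose degrees add up to less than the number of variables have a nontrivial common zero (Chevalley).
\item An isometry between subspaces of a nondegenerate quadratic space extends to the whole space (Witt).
\item The similarities of the hyperbolic form $\det$ on $V$ are the maps $X\mapsto A_1XA_2$ and $X\mapsto A_1X^tA_2$.
\end{itemize}
The polar form of $\det$ is denoted by $B$.

\section{Four families of spread sets}\label{sec:family}

To a spread set $U$ we attach the quadratic map $Q=\det|_U:U\to\F_{q^3}$ and the \emph{net}
\[
\cN=\{\Tr_{q^3/q}(cQ):c\in\F_{q^3}\}
\]
of quadratic forms on $U$. The net is anisotropic, so Chevalley's theorem gives
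\begin{equation}\label{eq:chev}
\dim W\le2\dim(\cN|_W)\quad\text{for every $\F_q$-subspace $W$ of $U$.}
\end{equation}
In particular $\dim\cN=3$. We first check that $Q$ determines $U$.

\begin{lemma}\label{lem:recover}
Let $U,U'$ be spread sets and $f:U\to U'$ an $\F_q$-linear bijection with $\det f(u)=c(\det u)^{q^i}$ for some $c\in\F_{q^3}^*$ and some $i$. Then $U\sim U'$.
\end{lemma}
\begin{proof}
Replacing $U$ by an equivalent spread set, assume $c=1$ and $i=0$. Let $V_0$ be the $\F_{q^3}$-span of $U$. We claim that $\det|_{V_0}$ has zero vertex. This is clear if $V_0=U$ or $V_0=V$. If $\dim V_0=3$ and the vertex is nonzero, then $V_0$ contains a totally singular $2$-dimensional subspace, and this meets $U$ because $6+6>9$.

Hence the kernel of $U\otimes\F_{q^3}\to V_0$ is the vertex of the extension of $Q$, and likewise for $U'$. So $f$ induces an isometry between the spans of $U$ and $U'$, and Witt's theorem applies.
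\end{proof}

In (a), (b) and (c) the determinant is $H+\delta H^q$, where respectively
\begin{equation}\label{eq:H}
H=\N(z),\qquad H=\T(\gamma z^{q+1}),\qquad H=x^2-\xi y^{q+1},
\end{equation}
with $\delta=-\N(\mu)$ in (a) and $\delta=-\eta^2$ in (c). The map $t\mapsto t+\delta t^q$ is bijective on $\F_{q^3}$ if and only if $\N_{q^3/q}(\delta)\ne-1$. The first and third maps in \eqref{eq:H} are plainly anisotropic. So is the second: if $z\neq0$ and $t=\gamma z^{q+1}$ satisfies $\bar t=-t$, then taking norms to $\F_{q^2}$ gives $\T(\gamma_0)=0$. Thus (a), (b) and (c) are spread sets for every $q$.

We turn to the fourth family. Let $\mu\in\F_{q^6}$ with $\N(\mu)\notin\F_q$, let $\nu\in\F_{q^2}$, and put
\[
\theta=\N(\mu)+\frac{\N(\nu)}{\N(\mu)},\qquad \theta^*=\N(\mu)-\frac{\N(\nu)}{\N(\mu)}.
\]
Since $\N(\mu)$ has degree $3$ over $\F_q$, we have $\theta\notin\F_q$ and $\theta^*\ne0$. Let $\lambda:\F_{q^3}\to\F_q$ be the $\F_q$-linear map with $\lambda(1)=\lambda(\theta)=0$ and $\lambda(\theta^2)=1$. For $b\in\F_{q^2}$ define
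\[
w(b)=\mu b+\nu\bar b/\bar\mu,\qquad w^*(b)=(\mu b-\nu\bar b/\bar\mu)/\theta^*.
\]
Expanding, one finds
\begin{equation}\label{eq:w}
\N(w(b))=\theta\,\N(b)+\T(\bar\nu b^2),\qquad \T\bigl(w^*(b')\,\overline{w(b)}\bigr)=\T(b'\bar b).
\end{equation}
Let $E$ be a $2$-dimensional $\F_q$-subspace of $\F_{q^2}\times\F_{q^2}$ on which the quadratic form
\[
\Theta(a',b')=\N(a')-\lambda\bigl(\N(w^*(b'))\bigr)
\]
is anisotropic. The fourth family consists of the sets
\begin{enumerate}
\item[(d)] $U_{\mu,\nu,E}=\bigl\{\bigl(a+\theta a',\,w(b)+w^*(b')\bigr):a,b\in\F_{q^2},\ (a',b')\in E\bigr\}$.
\end{enumerate}

\begin{prop}\label{prop:d}
Let $W=\{(a,w(b)):a,b\in\F_{q^2}\}$. Then $W$ spans $V$ over $\F_{q^3}$ and is totally singular for $\lambda\circ\det$. Its orthogonal space $W^\circ$ with respect to $\lambda\circ B$ consists of the elements
\[
u=(a+\theta a',\,w(b)+w^*(b')),\qquad a,b,a',b'\in\F_{q^2},
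\]
and $\lambda(\det u)=\Theta(a',b')$. For every $q,\mu,\nu$ there are $q^2(q-1)^2/2$ choices of $E$, and each $U_{\mu,\nu,E}$ is a spread set.
\end{prop}
\begin{proof}
The map $w$ is the restriction of $(\mu,\nu/\bar\mu)\in V$, whose determinant is $\theta^*\ne0$. So $W$ spans $V$. By \eqref{eq:w},
\begin{equation}\label{eq:detW}
\det(a,w(b))=\N(a)-\T(\bar\nu b^2)-\theta\,\N(b).
\end{equation}
This lies in $\ker\lambda$ and vanishes only for $a=b=0$. Also by \eqref{eq:w}, the elements $u$ lie in $W^\circ$ and $\lambda(\det u)=\Theta(a',b')$.

Suppose $u=0$. Then $a=a'=0$. Pairing $w(b)+w^*(b')$ with $w(b'')$ gives $\theta\,\T(b\,\overline{b''})\in\F_q$ for all $b''$, so $b=0$ and then $b'=0$. Hence the elements $u$ fill the $8$-dimensional space $W^\circ$.

The form $\lambda\circ\det$ is hyperbolic on the $12$-dimensional $\F_q$-space $V$, so the form $\Theta$ induced on $W^\circ/W$ is hyperbolic. A hyperbolic quadric of $\mathrm{PG}(3,q)$ has $q^2(q-1)^2/2$ external lines. Finally, if $u\in U_{\mu,\nu,E}$ and $\det u=0$, then $\Theta(a',b')=0$, so $u\in W$, and $u=0$ by \eqref{eq:detW}.
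\end{proof}

For $\nu=0$ and $E=\F_{q^2}\times\{0\}$ one obtains cyclic semifields, as studied in \cite{JMPT}. Other members of (d) may well occur in earlier constructions, such as \cite{LMPT,KSZ,MP}; we have not attempted a comparison.

We close the section with a count that will be needed three times. A Hermitian form over $\F_{q^2}$ of Hermitian rank $r$ defines a quadratic form of rank $2r$ over $\F_q$.

\begin{lemma}\label{lem:herm}
\begin{itemize}
\item[$(i)$] An anisotropic $2$-dimensional $\F_q$-space of Hermitian forms on $\F_{q^2}^2$ contains a form of Hermitian rank $1$.
\item[$(ii)$] If an anisotropic $3$-dimensional $\F_q$-space of Hermitian forms on $\F_{q^2}^3$ contains no form of Hermitian rank $1$, then all its nonzero forms are nondegenerate.
\end{itemize}
\end{lemma}
\begin{proof}
Count forms up to scalars. In $(i)$, each of the $q^2+1$ points of $\mathrm{PG}(1,q^2)$ is a zero of exactly one of the $q+1$ forms. A nondegenerate form has $q+1$ zeros, and $(q+1)^2\ne q^2+1$.

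In $(ii)$, each point of $\mathrm{PG}(2,q^2)$ is a zero of exactly $q+1$ of the $q^2+q+1$ forms. Forms of Hermitian rank $3$ and $2$ have $q^3+1$ and $q^3+q^2+1$ zeros respectively. Since $(q^4+q^2+1)(q+1)=(q^2+q+1)(q^3+1)$, rank $2$ does not occur.
\end{proof}

\section{The Dickson determinant of a spread set}\label{sec:det}

From now on $U$ is a spread set, and in this section and the next \textbf{we assume $q\ge19$}. Let $\K$ be an algebraic closure of $\F_q$, let $U_\K=U\otimes_{\F_q}\K$, and let $\phi(u\otimes c)=u\otimes c^q$. A subspace or subvariety is \emph{stable} if it is preserved by $\phi$, that is, defined over $\F_q$. Varieties and their components are taken over $\K$.

For $i\in\mathbb Z/3\mathbb Z$ define the $\K$-linear map
\[
\pi_i:U_\K\to\K^{2\times2},\qquad \pi_i(u\otimes c)=c\,u^{(q^i)},
\]
where the power is taken entrywise, and put $R_i=\ker\pi_i$. Then
\[
\pi_{i+1}(\phi v)=\pi_i(v)^{(q)},\qquad \phi R_i=R_{i+1},\qquad R_0\cap R_1\cap R_2=0.
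\]
The forms $Q_i=\det\circ\,\pi_i$ are a basis of $\cN\otimes\K$. Their common zeros form a closed set $\Sigma\subset\PP(U_\K)=\PP^5$ without $\F_q$-points.

For $y=(y_0,y_1,y_2)\in(\K^2)^3$, let $P(y)$ be the determinant of the linear map
\[
U_\K\to(\K^2)^3,\qquad v\mapsto(\pi_0(v)y_0,\ \pi_1(v)y_1,\ \pi_2(v)y_2).
\]
It has degree $2$ in each $y_i$. Let $\cX$ be its zero set in $(\PP^1)^3$. We give $(\PP^1)^3$ the $\F_q$-structure in which $\phi(y_0,y_1,y_2)=(y_2^{(q)},y_0^{(q)},y_1^{(q)})$. Then $\cX$ is stable. The $\F_q$-points of $(\PP^1)^3$ are the triples $(t,t^{(q)},t^{(q^2)})$ with $0\ne t\in\F_{q^3}^2$. At such a point $P$ is, up to a nonzero factor, the Dickson determinant of the $\F_q$-linear bijection $u\mapsto ut$. Therefore $\cX$ is a surface \emph{without $\F_q$-points}.

\begin{prop}\label{prop:split}
The surface $\cX$ contains no stable irreducible subvariety. In particular it is reducible.
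\end{prop}
\begin{proof}
A stable divisor of type $(1,1,1)$ is defined by a trilinear form which, after scaling, induces an $\F_q$-valued cubic form on $\F_{q^3}^2\cong\F_q^6$. It has an $\F_q$-point by Chevalley's theorem. The sum of the conjugates of a component of $\cX$ is stable, so it has type $(d,d,d)$, and it follows that $d=2$. Hence $P$ is square-free and the components of $\cX$ form a single orbit. This orbit consists of one surface of type $(2,2,2)$, or two of type $(1,1,1)$, or three of types $(1,1,0),(0,1,1),(1,0,1)$, or six on each of which some $y_i$ is constant.

\emph{Suppose that $\cX$ is irreducible.} It is an anticanonical divisor, so it is Gorenstein, $\omega_\cX\cong\cO_\cX$ and $H^1(\cO_\cX)=0$. Let $\tilde\cX$ be the minimal resolution of its normalization, which is defined over $\F_q$. By the conductor formula and the negative definiteness of the exceptional locus, the canonical class of $\tilde\cX$ is $-D$ with $D$ effective. Moreover $D=0$ only if $\cX$ is normal with at worst rational double points. (See \cite{Bad} for the theory of surfaces used here.) We reach a contradiction by finding an $\F_q$-point on $\tilde\cX$.

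If $D=0$, then $\tilde\cX$ is a K3 surface. It has $1+q^2+\tau$ rational points, where $\tau$ is the trace of Frobenius on the $22$-dimensional space $H^2(\tilde\cX_\K,\mathbb Q_\ell)$, and all eigenvalues have absolute value $q$ \cite{Del}. The classes $h_0,h_1,h_2$ of the fibres of the three projections satisfy $h_i^2=0$ and $h_ih_j=2$ for $i\ne j$, so they are independent. They are permuted cyclically and contribute $0$ to $\tau$. So there are at least $q^2+1-19q>0$ rational points.

If $D\ne0$, all plurigenera vanish, and $\tilde\cX$ is birational over $\K$ to $C\times\PP^1$ for some smooth curve $C$. If $C$ is rational, the number of $\F_q$-points of $\tilde\cX$ is $1$ modulo $q$ by a theorem of Weil \cite[\S27]{Manin}. Otherwise the Albanese fibration $\tilde\cX\to C$ is defined over $\F_q$. Some projection $y_i$ is not constant on its general fibre, so a component of a general fibre of $y_i$ dominates $C$. That component is birational to a component of a curve of type $(2,2)$ in $\PP^1\times\PP^1$. Hence $C$ has genus $1$ and has an $\F_q$-point. The fibre over this point is a tree of smooth rational curves. Frobenius fixes one of these curves or one of the nodes, and in either case there is an $\F_q$-point.

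\emph{Thus $\cX$ is reducible.} A stable irreducible subvariety $Z$ lies in every component and is not a point, so it is a curve. Six components have empty intersection. If there are three, two of them meet in a smooth rational curve, which must be $Z$. If there are two, their scheme-theoretic intersection $Z'$ is a curve with $h^1(\cO_{Z'})=1$ by the Koszul complex, and $H^1(\cO_{Z'})$ surjects onto $H^1(\cO_Z)$. In both cases the normalization of $Z$ has genus at most $1$, so it has an $\F_q$-point. This is a contradiction.
\end{proof}

For a point $v$ of $\Sigma$ outside $\PP(R_i)$, let $\kappa_i(v)\in\PP^1$ be the kernel of the rank one matrix $\pi_i(v)$. Where it is defined, the map $\kappa=(\kappa_0,\kappa_1,\kappa_2)$ takes values in $\cX$ and commutes with $\phi$.

\begin{cor}\label{cor:stable}
The set $\Sigma$ contains no stable irreducible subvariety.
\end{cor}
\begin{proof}
Such a subvariety lies in no $\PP(R_i)$, as it would lie in all three. The closure of its image under $\kappa$ contradicts Proposition~\ref{prop:split}.
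\end{proof}

The next proof combines the Chevalley--Warning computation with a standard argument on Frobenius powers; compare \cite{Fed,Knut}.

\begin{lemma}\label{lem:dim}
The set $\Sigma$ has pure dimension $2$. Hence the net defines a complete intersection of degree $8$.
\end{lemma}
\begin{proof}
Let $G_1,G_2,G_3\in\F_q[x_1,\dots,x_6]$ be a basis of $\cN$. Anisotropy gives
\[
\sum_{x\in\F_q^6}\ \prod_{j=1}^3\bigl(1-G_j(x)^{q-1}\bigr)=1.
\]
The only monomial of degree at most $6(q-1)$ with nonzero sum over $\F_q^6$ is $(x_1\cdots x_6)^{q-1}$. So $G=(G_1G_2G_3)^{q-1}$ does not lie in the ideal $(x_1^q,\dots,x_6^q)$.

Suppose that a homogeneous prime $\mathfrak p$ of $\K[x_1,\dots,x_6]$ of height at most $2$ contains all $G_j$. Let $\mathfrak p^{[q]}$ be the ideal generated by the $q$-th powers of its elements. It is $\mathfrak p$-primary, because Frobenius is flat. After localizing at $\mathfrak p$, the ideal $\mathfrak p$ is generated by two elements, so its $(2q-1)$-th power lies in the localization of $\mathfrak p^{[q]}$. As $3(q-1)\ge2q-1$, we get $G\in\mathfrak p^{[q]}\subseteq(x_1^q,\dots,x_6^q)$, a contradiction.
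\end{proof}

\begin{lemma}\label{lem:cover}
Assume that $U$ is not an $\F_{q^3}$-subspace of $V$. Then $\dim R_i\le3$, and one of the following holds:
\begin{itemize}
\item[$(i)$] some component of $\Sigma$ has $2$-dimensional image under $\kappa$;
\item[$(ii)$] $\Sigma\cap\PP(R_0)$ contains an irreducible curve on which $(\kappa_1,\kappa_2)$ is defined and not constant.
\end{itemize}
\end{lemma}
\begin{proof}
The $\F_{q^3}$-span of $U$ has dimension at least $3$, so $\dim R_i\le3$. The sum of the three spaces $R_i\cap R_j$, $i\ne j$, is stable and is invariant under the action of $\F_{q^3}$ on $V\otimes_{\F_q}\K$. So it is the scalar extension of an $\F_{q^3}$-subspace of $U$, which is $0$ or $\F_{q^3}u$ with $\det u\neq0$. In the second case $\pi_0(R_1\cap R_2)=\K u$. It follows that no point of $\Sigma$ lies in two of the spaces $\PP(R_i)$.

For each $y\in\cX$ there is a point $v\in\Sigma$ with $\pi_i(v)y_i=0$ for all $i$. Hence $\cX$ is covered by the image of $\kappa$, the set
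\[
\{(y_0,\kappa_1(v),\kappa_2(v)):y_0\in\PP^1,\ v\in\Sigma\cap\PP(R_0)\},
\]
and the two conjugates of this set. One of them has dimension $2$.
\end{proof}

Two observations will be used repeatedly. First, if a subvariety has an orbit of length $m$ prime to $3$, then $\phi^m$ preserves it and permutes the indices $i$ cyclically. So what is true of it for one index is true for all three. Second, the matrices in a totally singular subspace of $\K^{2\times2}$ have a common kernel or a common image. Replacing $U$ by $U^t$ exchanges these alternatives and does not change $\cN$ or $\Sigma$.

Suppose also that an $\F_q$-space $W$ satisfies $W_\K=S\oplus\phi S$ with $\phi^2S=S$. Then $v\mapsto v+\phi v$ identifies the $\F_{q^2}$-points of $S$ with $W$. For the resulting $\F_{q^2}$-structure on $W$, every quadratic form on $W$ that vanishes on $S$ is Hermitian.

\begin{lemma}\label{lem:linear}
Let $W\le U$ have dimension $2j$, $j\in\{2,3\}$, and let $\Sigma_W=\Sigma\cap\PP(W_\K)$ have dimension $j-1$. Suppose that $\Sigma_W$ contains $\PP(S)$, where $S$ is a subspace of dimension $j$ whose orbit has length $m$ prime to $3$. Then $W$ has an $\F_{q^2}$-structure for which all forms in $\cN|_W$ are Hermitian.
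\end{lemma}
\begin{proof}
Each $\pi_i(S)$ is nonzero and totally singular, and we may assume that it has a common kernel $y_i$. The subspace $\{v\in W_\K:\pi_i(v)y_i=0\text{ for all }i\}$ contains $S$ and gives a subset of $\Sigma_W$, so it equals $S$. A different conjugate $S'$ therefore corresponds to a triple $y'\ne y$. Both triples are fixed by $\phi^m$, so $y_i'\ne y_i$ for every $i$. Thus $S\cap S'\subseteq R_0\cap R_1\cap R_2=0$, and the conjugates of $S$ are pairwise complementary in $W_\K$.

We have $m\ge2$. If $m\ge3$, the lines meeting three conjugates of $\PP(S)$ have three points on each quadric, so they lie in $\Sigma_W$. They sweep out a variety of dimension $j$, which is impossible. So $m=2$ and $W_\K=S\oplus\phi S$.
\end{proof}

\section{The classification for $q\ge19$}\label{sec:class}

We begin by characterizing family (d).

\begin{prop}\label{prop:rank2}
If $\cN$ contains a nonzero form of rank at most $2$, then $U\sim U_{\mu,\nu,E}$ for some $\mu,\nu,E$.
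\end{prop}
\begin{proof}
Let $G$ be such a form and $W$ its vertex. By \eqref{eq:chev}, $\dim W=4$, the form $G$ is anisotropic on $U/W$, and $\cN|_W$ has dimension $2$.

We claim that $\cN|_W$ contains a form of rank $2$. Two generators of $\cN|_W$ have no common factor, since it would be a linear form over $\F_q$. So $\Sigma_W$ is a curve, of degree $4$ when counted with multiplicities. By Corollary~\ref{cor:stable}, its components are lines in orbits of length $2$ or $4$, or two conjugate conics. In the first case the claim follows from Lemmas~\ref{lem:linear} and~\ref{lem:herm}$(i)$. In the second, let $x=0$ be the plane of one conic, with $x$ defined over $\F_{q^2}$. The restriction of the pencil to this plane has dimension $1$. Hence the plane is not stable, by \eqref{eq:chev}, and some nonzero member of $\cN|_W\otimes\K$ is divisible by $x$. This member contains the other conic, so it is a multiple of $x\cdot\phi x$. The latter form is defined over $\F_q$, and the claim follows.

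Let $G_0,G_1$ be a basis of $\cN|_W$, with $G_1$ of rank $2$ and vertex $W_0$. Then $G_0$ is anisotropic on $W_0$, hence nondegenerate there. Let $W_1$ be the $G_0$-orthogonal complement of $W_0$ in $W$. By \eqref{eq:chev}, $G_1$ is anisotropic on $W_1$. After multiplying $U$ by a suitable matrix,
\[
\det|_W=G_0+c\,G_1,\qquad c\in\F_{q^3}\setminus\F_q.
\]
Identify $(W_0,G_0)$ and $(W_1,G_1)$ with $(\F_{q^2},\N)$. By Witt's theorem we may assume $W_0=\{(a,0):a\in\F_{q^2}\}$. Since $B(W_0,W_1)=0$, we then have
\[
W_1=\{(0,\mu_1b+\mu_2\bar b):b\in\F_{q^2}\}
\]
for some $\mu_1,\mu_2\in\F_{q^6}$. Write $G_0(b)=s\N(b)-\T(\bar\nu b^2)$ on $W_1$, with $s\in\F_q$ and $\nu\in\F_{q^2}$. Comparing coefficients in
\[
-\bigl(\N(\mu_1)+\N(\mu_2)\bigr)\N(b)-\T(\mu_1\bar\mu_2b^2)=G_0(b)+c\,\N(b)
\]
gives $\mu_1\bar\mu_2=\bar\nu$ and $\N(\mu_1)+\N(\mu_2)=-(s+c)\notin\F_q$. Exchanging $b$ and $\bar b$ if necessary, we have $\mu:=\mu_1\ne0$. Then $\mu_2=\nu/\bar\mu$ and $\N(\mu)\notin\F_q$.

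So $W$ is the space of Proposition~\ref{prop:d}, with $\theta=-(s+c)$. The form $G$ vanishes on $W$, so it is proportional to $\lambda\circ Q$. Since $W$ is its vertex, $W\subset U\subset W^\circ$, and $E=U/W$ is anisotropic for $\Theta$.
\end{proof}

The other three families will be recognized by means of the next lemma.

\begin{lemma}\label{lem:triangle}
Let $H:U\to\F_{q^3}$ be a quadratic map such that $H,H^q,H^{q^2}$ is a basis of $\cN\otimes\F_{q^3}$. Assume that $\sum c_iH^{q^i}$ has rank $6$ on $U\otimes\F_{q^3}$ whenever $c_0c_1c_2\ne0$. Then $H$ is anisotropic on $U$, and
\[
Q=c\,(H+\delta H^q)^{q^i}
\]
for some $i$ and some $c,\delta\in\F_{q^3}$ with $c\ne0$ and $\N_{q^3/q}(\delta)\ne-1$.
\end{lemma}
\begin{proof}
A zero of $H$ is a zero of $\cN$. The form $Q\in\cN\otimes\F_{q^3}$ has rank at most $4$, so one of its three coordinates is zero, and $Q$ has the stated shape. Its values span $\F_{q^3}$ because $\dim\cN=3$. So $t\mapsto t+\delta t^q$ is bijective.
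\end{proof}

If $U$ is an $\F_{q^3}$-subspace, then $Q$ is equivalent to $\N$, and Lemma~\ref{lem:recover} puts $U$ in family (a) with $\mu=0$. In view of this and of Proposition~\ref{prop:rank2}, we now assume that
\begin{equation}\label{eq:hyp}
\text{$U$ is not an $\F_{q^3}$-subspace, and every nonzero form in $\cN$ has rank at least $3$.}
\end{equation}

The degrees of the components of $\Sigma$, counted with multiplicities, add up to $8$. So some component has an orbit of length prime to $3$. Among these choose $S$ of least degree $d$, and let $m$ be the length of its orbit. Then $md\le8$, and $m\ge2$ by Corollary~\ref{cor:stable}.

If $d=3$, then $m=2$ and the remaining components have total degree $2$. As none is stable, they are two conjugate planes, against the choice of $S$. If $d=4$, then $\Sigma=S\cup S'$ with $S'=\phi S$, the complete intersection is reduced, and $S$ spans at least a hyperplane, since otherwise its span would lie in $\Sigma$. A quartic surface spanning $\PP^5$ is a rational normal scroll, possibly a cone, or a Veronese surface \cite{EH}. This leaves six cases:
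\begin{enumerate}
\item $S$ is a plane;
\item $S$ is a quadric and $m=2$;
\item $S$ is a quadric and $m=4$;
\item $S$ is a quartic spanning a hyperplane;
\item $S$ is a quartic scroll spanning $\PP^5$;
\item $S$ is a Veronese surface.
\end{enumerate}
The first leads to (a) or (b), the last to (c), and the others do not occur.

\case{1} By Lemma~\ref{lem:linear}, $U$ is a $3$-dimensional $\F_{q^2}$-space and $\cN$ consists of Hermitian forms. By \eqref{eq:hyp} and Lemma~\ref{lem:herm}$(ii)$, their determinant $\Delta$ is an anisotropic cubic form on $\cN$. A plane cubic without $\F_q$-points is a triangle of conjugate lines. Its vertices give a basis $H_i=H^{q^i}$ of $\cN\otimes\F_{q^3}$ in which $\Delta(\sum c_iH_i)$ is a nonzero multiple of $c_0c_1c_2$. So Lemma~\ref{lem:triangle} applies.

The $H_i$ extend to Hermitian forms on $M=U\otimes_{\F_q}\F_{q^3}$, a $3$-dimensional space over $\F_{q^2}\otimes\F_{q^3}=\F_{q^6}$. On $M$ the map $\phi$ has order $3$, has fixed set $U$, and is semilinear with respect to $z\mapsto z^{q^4}$. The Hermitian rank of $H_0$ is $1$ or $2$.

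If it is $1$, then $H_0=\N\circ f$ for a linear form $f$ on $M$. As $H$ is anisotropic, $f$ maps $U$ bijectively onto $\F_{q^6}$. So $H=\N(z)$ with $z=f(u)$. Choosing $\mu$ with $\N(\mu)=-\delta$, Lemma~\ref{lem:recover} puts $U$ in family (a).

If it is $2$, let $v_0$ span the radical of $H_0$, and put $v_i=\phi^iv_0$. For $j\ne0$ the coefficient of $c_0^2c_j$ in $\Delta$ is a nonzero multiple of $H_j(v_0)$. Hence $H_j(v_i)=0$ for all $i,j$. The span of the $v_i$ is the extension of an $\F_{q^2}$-subspace $U'$ of $U$. It cannot have dimension $1$, as $\cN$ would vanish on $U'$. If it has dimension $2$, the $v_i$ give three distinct points of a projective line, and the binary Hermitian forms vanishing at three such points form a $1$-dimensional space. Then $\dim\cN|_{U'}\le1$, against \eqref{eq:chev}.

So $v_0,v_1,v_2$ is a basis of $M$, and $H_0(\sum z_iv_i)=\T(\gamma z_1\bar z_2)$ for some $\gamma\in\F_{q^6}$. The vectors of $U$ are those with $z_{i+1}=z_i^{q^4}$. Putting $z=z_1$, we have $\bar z_2=z^q$ and $H=\T(\gamma z^{q+1})$. In this basis $\Delta(\sum c_iH_i)=\T(\gamma_0)c_0c_1c_2$, so $\T(\gamma_0)\ne0$. Lemma~\ref{lem:recover} puts $U$ in family (b).

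\case{2} Let $\PP(\Lambda)$ be the solid spanned by $S$, and let $\Lambda'=\phi\Lambda$. The restriction of the net to $\Lambda$ is spanned by the equation of $S$. The subspace $\Lambda\cap\Lambda'$ is the extension of some $W_0\le U$ of dimension at least $2$. By \eqref{eq:chev}, $\dim W_0=2$ and $\dim\cN|_{W_0}=1$. Hence the pencil $\cN_0$ of forms vanishing on $W_0$ spans the pencil of forms vanishing on $\Lambda$, and its members vanish on $\Lambda'$ too.

As $U_\K=\Lambda+\Lambda'$, the members of $\cN_0$ have $W_0$ in their vertex, and they induce Hermitian forms on $U/W_0\cong\F_{q^2}^2$. These have no common zero, by \eqref{eq:chev}. Lemma~\ref{lem:herm}$(i)$ gives a form of rank $2$ in $\cN$, contradicting \eqref{eq:hyp}.

\case{3} Now $\Sigma$ is the union of the four conjugates of $S$. Let $\PP(\Lambda)$ be the span of $S$. Each $Q_i|_\Lambda$ is nonzero, so it is an equation of $S$. If $S$ is a cone, then $\pi_i|_\Lambda$ is not injective, and its kernel is the vertex of the cone. This holds for all $i$, which is impossible.

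So $S$ is smooth and each $\pi_i|_\Lambda$ is bijective. Then $\kappa_i$ is constant on the lines of one regulus of $S$. The map $\phi^8$ preserves both reguli and permutes the indices cyclically, so this regulus does not depend on $i$. Thus every component of $\Sigma$ has $\kappa$-image of dimension at most $1$, while $\Sigma\cap\PP(R_0)$ is empty. This contradicts Lemma~\ref{lem:cover}.

\case{4} Let $x=0$ be the hyperplane spanned by $S$, with $x$ defined over $\F_{q^2}$. If two independent quadrics of this hyperplane contain $S$, then by degree $S$ is their complete intersection, and they generate its ideal. So the restriction of the net to the hyperplane has dimension at most $2$. By \eqref{eq:chev} the hyperplane is not stable. Some nonzero member of $\cN\otimes\K$ is divisible by $x$ and contains $S'$, so it is a multiple of $x\cdot\phi x$. This gives a form of rank $2$ in $\cN$, contradicting \eqref{eq:hyp}.

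\case{5} If $S$ is a cone, then its vertex lies in the vertex of every $Q_i$, because $S$ spans $\PP^5$. The common vertex of the $Q_i$ is then a nonzero stable subspace, which gives an $\F_q$-point of $\Sigma$. So $S$ is one of the smooth scrolls $S(1,3)$, $S(2,2)$.

For each ruling line, the matrices in its image under $\pi_0$ have a common kernel or a common image. Both conditions are closed, so one of them holds for all ruling lines. Transposing if necessary, we may assume that every $\kappa_i$ is constant on the ruling lines of $S$, and hence on those of $S'$. So $(i)$ of Lemma~\ref{lem:cover} fails, and $\Sigma\cap\PP(R_0)$ contains an irreducible curve $C$ that is not a ruling line. Applying $\phi^3$ if necessary, assume $C\subset S$. Since $\dim R_0\le3$, and $\Sigma$ is cut out by quadrics and contains no plane, $C$ is a line or a conic.

On $S(1,3)$ the only such curve is the directrix. It is preserved by $\phi^2$, so it lies in all three $\PP(R_i)$, which is impossible.

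On $S(2,2)\cong\PP^1\times\PP^1$ the curve $C$ is a conic of the second ruling. Then $\PP(R_0)$ is its plane, and $\Sigma\cap\PP(R_0)=C$. Applying $\phi^2$, we see that $\PP(R_1)$ and $\PP(R_2)$ are also planes of conics of this ruling. The three planes are distinct, hence pairwise disjoint. So $S$ is the union of the lines meeting $\Sigma\cap\PP(R_0)$, $\PP(R_1)$ and $\PP(R_2)$. This description is invariant under $\phi^3$, whereas $\phi^3S=S'\neq S$.

\case{6} The quadrics $Q_0,Q_1,Q_2$ give three sections of the rank $3$ bundle $N_S^\vee\otimes\cO_{\PP^5}(2)$, where $N_S$ is the normal bundle. On $S\cong\PP^2$ the determinant of $N_S$ has degree $9$, so the determinant of the three sections is a form of degree $12-9=3$. By the Jacobian criterion it vanishes exactly at the points of $S$ that are singular on $\Sigma$, that is, on $S\cap S'$. So $S\cap S'$ is the image of a plane cubic.

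The set $S\cap S'$ is stable, and $\phi$ preserves degrees in $\PP^5$. By Corollary~\ref{cor:stable}, the cubic is not irreducible, nor a line and a conic, nor supported on one line or on concurrent lines. It is therefore a triangle. Its sides give three conics $C_0,C_1,C_2$, which we number so that $\phi C_i=C_{i+1}$.

Choose coordinates $x_i,y_i$ on $\PP^5$ and $z_i$ on $\PP^2$, with indices modulo $3$, such that
\[
S:\ x_i=z_iz_{i+1},\ \ y_i=z_i^2,\qquad\qquad C_i:\ z_{i+2}=0 .
\]
The six coordinate points of $\PP^5$ depend only on the conics. Three are their pairwise intersections, and the others are the points where the two tangents to a conic at these intersections meet. The surface $S'$ has a parametrization of the same shape with the same coordinate points. So it is the image of $S$ under a diagonal map preserving each conic $x_i^2=y_iy_{i+1}$. After rescaling the $z_i$, this map is $x_i\mapsto\pm x_i$, $y_i\mapsto y_i$. An even number of sign changes preserves $S$. Since $S'\ne S$, it follows that $q$ is odd and that $S'$ is obtained by changing all three signs.

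The quadrics containing $S$ are spanned by the forms $x_i^2-y_iy_{i+1}$ and $x_ix_{i+1}-y_{i+1}x_{i+2}$. For $S'$ the minus sign in the latter forms becomes a plus sign. Hence $\cN\otimes\K$ is spanned by the forms $x_i^2-y_iy_{i+1}$.

The map $\phi$ shifts the indices of the coordinate points by one. After rescaling the coordinates, we may therefore assume that $U$ consists of the vectors $(x_i,y_i)=(x^{q^i},y^{q^i})$ with $x,y\in\F_{q^3}$. The unique member of $\cN\otimes\K$ of the shape $x_0^2-\xi y_0y_1$ is fixed by $\phi^3$, so $\xi\in\F_{q^3}^*$. Thus $H=x^2-\xi y^{q+1}$ satisfies the hypotheses of Lemma~\ref{lem:triangle}. As $H$ is anisotropic, $\xi$ is a nonsquare, and after rescaling $x$ and $H$ we may take $\xi\in\F_q$.

On $U\otimes\F_{q^3}$ the form $H+\delta H^q$ equals
\[
x_0^2+\delta x_1^2-\xi y_1(y_0+\delta y_2).
\]
If $\delta\ne0$ it has rank $4$, so modulo its vertex it is hyperbolic, like $\det$. Hence in every case $\delta=-\eta^2$ for some $\eta\in\F_{q^3}$. Lemma~\ref{lem:recover} puts $U$ in family (c).

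\medskip
Together with Section~\ref{sec:family} and Result~\ref{res:iso}, this proves the following.

\begin{theorem}\label{thm:main}
Let $q\ge19$ be a prime power. Up to isotopy and transposition, the semifields of order $q^6$ with left nucleus containing $\F_{q^3}$ and centre containing $\F_q$ are exactly those defined by the spread sets \textnormal{(a)}, \textnormal{(b)}, \textnormal{(c)} and \textnormal{(d)}.
\end{theorem}

\begin{remark}\label{rem:disjoint}
The four families are disjoint. In (d) the net contains a form of rank $2$. In (a), (b) and (c), inspection of \eqref{eq:H} shows that $\sum c_iH^{q^i}$ is degenerate exactly when $c_0c_1c_2=0$. So all nonzero forms in $\cN$ are nondegenerate, and the degenerate members of $\cN\otimes\K$ form a triangle. Its vertices have rank $2$, $4$ and $3$ respectively.
\end{remark}

\begin{remark}
We do not obtain a classification for $q\le17$. The hypothesis on $q$ was used only in the inequality $q^2+1-19q>0$. So for $q\le17$, a spread set outside the four families has $\cX$ birational to a K3 surface without $\F_q$-points. Some hypothesis on $q$ is needed, because the class $\cF_1$ is non-empty for $q=3$ \cite{MPT} and does not meet our list.
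\end{remark}

\section{The number of isotopy classes}\label{sec:count}

We do not solve the isotopy problem inside each family, but the classification determines the order of growth of the number of classes.

\begin{theorem}
Let $q=p^e\ge19$, and let $I(q)$ be the number of isotopy classes of the semifields in Theorem~\ref{thm:main}. There are absolute constants $c_1,c_2>0$ such that
\[
c_1\,q^6/e\le I(q)\le c_2\,q^6 .
\]
\end{theorem}
\begin{proof}
For the upper bound it is enough to count classes under $\sim$. Families (a) and (c) have $O(q^6)$ members. In (b), the substitution $z\mapsto rz$ multiplies $\gamma$ by $r^{q+1}$ in $H$, so Lemma~\ref{lem:recover} leaves $O(q^4)$ classes.

In (d), the space $W$ spans $V$, so it is determined up to isometry by \eqref{eq:detW}. The substitutions $b\mapsto rb$ reduce $\nu$ to one of at most three values. This leaves at most $3q^3$ choices of $W$. The isometries $(\alpha,\beta)\mapsto(\zeta\alpha,\beta)$ with $\zeta^{q+1}=1$ preserve $W$ and act on $W^\circ/W$ by $(a',b')\mapsto(\zeta a',b')$. For $\zeta\ne\pm1$, the only invariant $2$-dimensional subspaces are $\F_{q^2}\times\{0\}$ and $\{0\}\times\F_{q^2}$. So the choices of $E$ form $O(q^3)$ orbits, and the upper bound follows.

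For the lower bound we count the images of the sets (d) under the similarities of $V$. Write $f\gg g$ if $f/g$ is bounded below by a positive absolute constant. There are $q^6(q^3-1)^2/2$ anisotropic $2$-dimensional $\F_{q^3}$-subspaces of $V$, permuted transitively. Each contains at least $(q^6-1)/(q^2-1)$ images of $W_0=\{(a,0):a\in\F_{q^2}\}$. So $W_0$ has $\gg q^{16}$ images.

There are $\gg q^8$ pairs $(\mu,\nu)$. If two of them give the same space $w(\F_{q^2})$, then by \eqref{eq:w} the two maps $w$ differ by one of the $2(q^2-1)$ similarities of $(\F_{q^2},\N)$. So each image of $W_0$ extends to $\gg q^6$ spaces $W$. By Proposition~\ref{prop:d}, each of these extends to $\gg q^4$ spread sets.

In a flag $W_0\subset W\subset U$ so obtained, $W$ and $W_0$ are the vertices of forms of rank $2$ in $\cN$ and $\cN|_W$ respectively. By \eqref{eq:chev}, the pencil spanned by two non-proportional forms of rank $2$ contains no third one. If $\cN$ contains three, they span $\cN$ and involve six independent variables, so there is no fourth. Hence each $U$ arises from at most six flags, and there are $\gg q^{26}$ spread sets.

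The scalars of $\F_q^*$ fix every spread set. So an equivalence class has at most
\[
\frac{3e\,|\mathrm{GL}(2,q^3)|^2}{(q^3-1)(q-1)}=O(e\,q^{20})
\]
members, and the lower bound follows.
\end{proof}

\section{The $\F_q$-linear set arising from $U$}\label{sec:linear}

A spread set defines the linear set $L_U=\{\langle u\rangle_{\F_{q^3}}:u\in U\setminus\{0\}\}$ of $\mathrm{PG}(V)=\mathrm{PG}(3,q^3)$, which is disjoint from the quadric $\det=0$. The \emph{weight} of an $\F_{q^3}$-subspace $\ell$ of $V$ is $\dim_{\F_q}(U\cap\ell)$, and $\ell^\perp$ is the polar subspace with respect to $B$.

\begin{result}[\cite{MPT,JMPT}]\label{res:classes}
The set $L_U$ spans $\mathrm{PG}(3,q^3)$ if and only if one of the following holds: $L_U$ is a union of $q^2+q+1$ lines through a point, not all in a plane (class $\cF_2$); $L_U$ is not in a plane, contains no line and has a unique point of weight $2$ (class $\cF_3$); $L_U$ is not in a plane and contains exactly one line $\ell$ (class $\cF_4$); every point of $L_U$ has weight $1$ (class $\cF_5$). In $\cF_4$, the subclasses $\cF_4^{(a)},\cF_4^{(b)},\cF_4^{(c)}$ are those in which $\ell^\perp$ has weight $0,1,2$ respectively.
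\end{result}

Suppose that $U$ spans $V$, and let $\cA(U)$ be the $\F_q$-space of $\F_{q^3}$-linear forms on $V$ that map $U$ into $\F_q$. A line has weight at most $4$, and it lies in $L_U$ if and only if its weight is $4$. Hence the lines contained in $L_U$ are the common kernels of the $2$-dimensional subspaces of $\cA(U)$.

\begin{theorem}
\begin{itemize}
\item[$(i)$] For $q\ge19$ the class $\cF_4^{(b)}$ is empty.
\item[$(ii)$] For $q\ge19$ the class $\cF_4^{(a)}$ is non-empty if and only if $q$ is odd. Up to $\sim$, it then consists of the spread sets \textnormal{(b)} with $\N_{q^3/q}(\delta)=1$ and $\gamma_0\in\F_q^*$.
\item[$(iii)$] For every $q\ge4$ the class $\cF_3$ is non-empty.
\end{itemize}
\end{theorem}
\begin{proof}
For $(i)$ and $(ii)$ we go through Theorem~\ref{thm:main}, assuming that $U$ spans $V$.

In (a), a linear form on $V$ restricts to $\T(c_1z+c_2z^q)$. This has no term in $z^{q^2}$, so it equals $\Tr_{q^6/q}(cz)$ only for $c=0$. Thus $\cA(U)=0$. In (c), a linear form restricts to $c_1x+c_2x^q+c_3y^q+c_4(y-\eta^2y^{q^2})$. If it is $\F_q$-valued, it equals $\Tr_{q^3/q}(cy)$ with $c^{q^2}=-\eta^2c$. Thus $\dim\cA(U)\le1$. In neither family does $L_U$ contain a line.

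In (d), let $\ell$ be a line of $L_U$. It is anisotropic, so $V=\ell\oplus\ell^\perp$. The projection of $W$ to $\ell$ is orthogonal to $U\cap\ell$ for $\lambda\circ B$, so it has dimension at most $6-4=2$. Hence $\dim(W\cap\ell^\perp)\ge2$, and $U$ is in neither $\cF_4^{(a)}$ nor $\cF_4^{(b)}$.

In (b), the set $U$ always spans $V$. Comparing coefficients in
\[
\T\bigl(c_1z^q+c_2(\gamma z+\delta\gamma^qz^{q^2})\bigr)=\Tr_{q^6/q}(cz)
\]
identifies $\cA(U)$ with the set of solutions of $c^{q^2}=\delta\gamma^{q-1}c$. There are nonzero solutions if and only if $\N_{q^3/q}(\delta)\bar\gamma_0=\gamma_0$. This equation forces $\N_{q^3/q}(\delta)=\pm1$, and the value $-1$ is excluded. So it holds exactly when $q$ is odd, $\N_{q^3/q}(\delta)=1$ and $\gamma_0\in\F_q^*$; for instance when $q$ is odd and $\gamma=\delta=1$.

In that case the solutions form a $1$-dimensional $\F_{q^2}$-space. So $L_U$ contains a unique line $\ell$, and $U\cap\ell$ is an $\F_{q^2}$-subspace of $U\cong\F_{q^6}$. Suppose $0\ne u\in U\cap\ell^\perp$. Then $U=(U\cap\ell)\oplus\F_{q^2}u$. Choose a nonzero $G\in\cN$ with $G(u)=0$. As $G(tu)=t^{q+1}G(u)$ for $t\in\F_{q^2}$, the vector $u$ lies in the vertex of $G$. This contradicts Remark~\ref{rem:disjoint}. So $U\in\cF_4^{(a)}$, and $(i)$ and $(ii)$ are proved.

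For $(iii)$ take $\nu=0$ in (d). Then
\[
w^*(b')=\mu b'/\theta,\qquad \Theta(a',b')=\N(a')-\lambda(\theta^{-1})\N(b'),\qquad \lambda(\theta^{-1})\ne0 .
\]
As $q\ge4$, there are $\iota,\iota'\in\F_{q^2}\setminus\F_q$ with the same trace and different norms. Choose $b_0$ with $\lambda(\theta^{-1})\N(b_0)=\N(\iota)-\N(\iota')$, and let $E$ be spanned by $(1,0)$ and $(\iota,b_0)$. Then $\Theta(s+t\iota,tb_0)=\N(s+t\iota')$ is anisotropic.

The spread set $U=U_{\mu,0,E}$ spans $V$ and contains $(1,0)$ and $(\theta,0)$, so it is not in $\cF_5$. Let $f\in\cA(U)$. It is $\F_q$-valued on $W$, on $\theta(1,0)$ and on $\theta(\iota,0)+\theta^{-1}(0,\mu b_0)$. As $1,\theta,\theta^{-1}$ are independent over $\F_q$, it vanishes at $(1,0)$, $(\iota,0)$ and $(0,\mu b_0)$. Hence $\dim\cA(U)\le1$ and $L_U$ contains no line. By Result~\ref{res:classes}, $U\in\cF_3$.
\end{proof}

Part $(ii)$ agrees with \cite{EMPTa}, where the members of $\cF_4^{(a)}$ with a further nucleus of order $q^2$ were determined and all have odd order. No assumption on the other nuclei is made here.

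\end{document}
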